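\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newtheorem{q}[prop]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Saddle points of the volume and cone deformations]{Saddle points of the volume, and cone deformations through the extended hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the volume of angle structures on a closed triangulated 3-manifold
never has a local maximum at a hyperbolic, spherical or extended hyperbolic
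structure. No other energy of Schl\"afli type has an extremum at a hyperbolic
metric either, unless it is constant.

The obstruction disappears when the vertices leave hyperbolic space. Every closed
hyperbolic 3-manifold is joined, through cone metrics with angles at most $2\pi$,
to the unique solution of a concave volume maximization problem with an ideal or
de Sitter vertex, and it can be recovered from that solution. A dual construction
joins every closed hyperbolic $n$-manifold to a classical Schottky manifold,
through complete cone-manifolds with angles less than $2\pi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volume maximization on closed manifolds}

The method of Casson and Rivin finds the hyperbolic metric of a cusped 3-manifold
as the maximum of a concave function on a polytope of angles \cite{rivin,fg}. Ge
has recently shown that every cusped hyperbolic 3-manifold has a triangulation on
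which the method succeeds \cite{ge}.

There are two ways to adapt it to a closed manifold. One is to spin ideal
simplices about a closed geodesic. Futer, Purcell and Schleimer showed that this
can fail for a given geodesic, and they conjecture that it fails for all geodesics
in the manifold Vol3 \cite{fps}. The other way, due to Luo \cite{luo}, uses finite
vertices. Luo proved that, for a one-vertex triangulation, a local maximum of the
volume forces either a metric of constant curvature or a non-separating sphere or
projective plane. Luo and Schlenker \cite{ls} interpreted the critical points in
the extension of hyperbolic space by de Sitter space. They also suggested allowing
vertices in the de Sitter part.

This paper decides whether the second approach can find a geometric structure as
a maximum, and then carries out that suggestion.

\subsection{Angle structures}

Let $T$ be a triangulation of a closed connected 3-manifold $M$, obtained by
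pairing the faces of $N$ simplices. It has $v$ vertices, and therefore $N+v$
edges. A {\it wedge} is a simplex together with one of its six edges.

\begin{defi}
An {\it angle structure} gives each wedge an angle in $(0,\pi)$. The three angles
at each corner of a simplex must be those of a spherical triangle, and the angles
around each edge must add up to $2\pi$. These structures form a convex polytope
$AS(T)$.
\end{defi}

The generalized volume $V:AS(T)\to\R$ is recalled in section 2. At a critical point
the lengths of the edges match. By \cite{ls}, either all simplices are then of
Euclidean type, or they fit together into a spherical or an extended hyperbolic
structure. We call the critical point {\it geometric} in the second case. The
hyperbolic metrics for which $T$ is geodesic are among the geometric critical points.

\subsection{The main results}

\begin{thm}\label{tm:saddle}
For any $M$ and $T$, no geometric critical point of $V$ is a local maximum. At a
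hyperbolic metric the Hessian of $V$ has at least $3N-v\geq 2N$ positive
eigenvalues, and at least one negative eigenvalue.
\end{thm}

Changing the functional does not help. By Corollary \ref{cr:energy}, an energy
whose derivative in each angle is a fixed function of the length of that edge is,
on $AS(T)$, an affine function of $V$.

The next statement gives the maximum principle that does hold.

\begin{thm}\label{tm:vertex}
Let $M$ be a closed hyperbolic 3-manifold. There are a one-vertex geodesic
triangulation $T$ of $M$, a number $t_0<0$, and a family $(g_t)_{t_0<t\leq 1}$ of
hyperbolic cone structures on $T$, with dihedral angles analytic in $t$, such that:
\begin{enumerate}
\item $g_1$ is the metric of $M$, and all cone angles of all the $g_t$ are at most $2\pi$,
\item the vertex is in hyperbolic space for $t>0$, at infinity for $t=0$, and in de
Sitter space for $t<0$,
\item for $t\leq 0$, the structure $g_t$ is the unique maximum of the volume among
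the ideal (if $t=0$) or hyperideal (if $t<0$) angle structures with the same cone angles,
\item if $d_e$ are the edge lengths of $g_0$, truncated along a horosphere, then
the edge lengths of $M$ are given by $\sinh(l_e/2)=c\,e^{d_e/2}$. Here $c$ is the
largest constant for which this formula gives a metric with all cone angles $2\pi$.
\end{enumerate}
\end{thm}

There is a dual deformation, in which the vertices of a Dirichlet domain move to
de Sitter space. It exists in all dimensions, and it can be continued until the
singular locus has disappeared. A codimension 2 face of a Dirichlet tiling is
called {\it acute} if it meets the interior of the polygon spanned by the centers
of the tiles around it.

\begin{thm}\label{tm:schottky}
Let $M=H^n/\Gamma$ be a closed hyperbolic manifold, $n\geq 3$, and let $D$ be a
Dirichlet domain of $\Gamma$. There is a family $(Y_\lambda)_{1\leq\lambda\leq\lambda_1}$
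of complete hyperbolic cone-manifolds, glued from a convex polyhedron by face
pairings which depend continuously on $\lambda$, such that:
\begin{enumerate}
\item $Y_1=M$, and $Y_\lambda$ is homeomorphic to $M$ for $\lambda$ close to $1$,
\item $Y_{\lambda_1}$ is the quotient of $H^n$ by a classical Schottky group, whose
generators are deformations of a generating set of $\Gamma$,
\item the singular locus of $Y_\lambda$ comes from the codimension 2 faces of $D$,
and for $\lambda>1$ all its cone angles are less than $2\pi$,
\item the cone angle along each acute face decreases strictly from $2\pi$ to $0$.
\end{enumerate}
\end{thm}

\subsection{Geometric interpretation}

The volume of a compact hyperbolic simplex is convex in four of its six
directions, one for each vertex. There are only $N+v$ edge conditions, too few to
remove these $4N$ directions. At an ideal vertex the sum of the angles is fixed,
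and at a de Sitter vertex the sign of the second derivative is reversed. This is
why concavity returns in Theorem \ref{tm:vertex}.

Read backwards, Theorem \ref{tm:schottky} builds $M$ from a handlebody by a form of
Dehn filling. In dimension 3, an acute edge enters from infinity with angle $0$ and
then opens up to $2\pi$. A vertex arrives from de Sitter space and closes off a
component of the conformal boundary. Deformations of this kind along a {\it link}
are known for cone angles at most $\pi$ \cite{kojima}, and up to $2\pi$ when the
geodesics are short or have wide tubes \cite{hk}. With a graph as singular locus,
no hypothesis on $M$ is needed. In particular the theorem applies to Vol3.

\subsection{Earlier work, and what is not proved}

The indefiniteness behind Theorem \ref{tm:saddle} is familiar from the discrete
Hilbert--Einstein functional, see \cite{izmestiev}. The Delaunay decomposition in
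Minkowski space is that of N\"a\"at\"anen and Penner \cite{np}. Charney, Davis and
Moussong \cite{cdm} used it to get piecewise Euclidean metrics with cone angles at
least $2\pi$; the family $g_t$ leaves the hyperbolic metric in the opposite
direction. The rescaling of $\sinh(l/2)$ appears for surfaces in \cite{bps}, and
the bound on the cone angles is the usual one for Fuchsian convex polyhedra, as in
\cite{schlenker}. The one-vertex triangulation comes from the theorem of Ge.

These results fall short of a Casson--Rivin method for closed manifolds in two
ways. The cone angles in Theorem \ref{tm:vertex} are read from the metric of $M$,
not from the combinatorics of $T$. In Theorem \ref{tm:schottky} the angles along
faces which are not acute need not be monotone. The conjecture on Vol3 is not
addressed.

\section{Three-dimensional simplices}

\subsection{The generalized volume}

We recall what is needed from \cite{luo} and \cite[\S\S 4--5]{ls}. The {\it flip} of
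an angled simplex at a vertex keeps the three angles at that vertex, and replaces
the other three by their supplements. An angled simplex $\alpha$ which is not of
Euclidean type is spherical, or hyperbolic, or is obtained from a hyperbolic
simplex $\alpha'$ by flipping one or two vertices.

Each edge has a generalized length $L_e$. In the spherical case $L_e=il_e$, where
$l_e$ is the usual length. In the other cases let $l_e$ be the length in the
hyperbolic simplex. Then $L_e=i\pi+l_e$ if exactly one end of $e$ is flipped, and
$L_e=-l_e$ otherwise. The generalized volume satisfies
\begin{equation}\label{eq:schlafli}
2\,dV=\sum_e(\operatorname{Re}L_e+\operatorname{Im}L_e)\,d\alpha_e~.
\end{equation}
For spherical and hyperbolic simplices this is the Schl\"afli formula, and $V$ is
the usual volume $\vol$.

\begin{lemma}\label{lm:flip}
Up to an affine function of the angles, $V(\alpha)=-\vol(\alpha')$ if one vertex is
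flipped, and $V(\alpha)=\vol(\alpha')$ if two vertices are flipped.
\end{lemma}

\begin{proof}
Drop the terms $\pi\,d\alpha_e$ from (\ref{eq:schlafli}). With one flip, the three
edges at the flipped vertex contribute $l_e\,d\alpha_e=l_e\,d\alpha'_e$, and the
others contribute $-l_e\,d\alpha_e=l_e\,d\alpha'_e$. The sum is $-2\,d\vol(\alpha')$.

With two flips, the four edges with one flipped end have $\alpha_e=\pi-\alpha'_e$,
and the other two have $\alpha_e=\alpha'_e$. Each edge contributes
$-l_e\,d\alpha'_e$, and the sum is $2\,d\vol(\alpha')$.
\end{proof}

\subsection{The signature of the Hessian}

\begin{lemma}\label{lm:signature}
The Hessian of $\vol$, as a function of the dihedral angles, has four positive and
two negative eigenvalues at every compact hyperbolic simplex. It has three of each
sign at every spherical simplex.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the vertices. It has $G_{ij}=\cos l_{ij}$ in the
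spherical case and $G_{ij}=-\cosh l_{ij}$ in the hyperbolic case, with $l_{ii}=0$.
Set $H=G^{-1}$. For $\{i,j,k,m\}=\{1,2,3,4\}$,
\begin{equation}\label{eq:gram}
\cos\alpha_{ij}=-\frac{H_{km}}{\sqrt{H_{kk}H_{mm}}}~.
\end{equation}
The lengths are recovered in the same way by inverting the Gram matrix of the
faces. So the map from lengths to angles is an analytic diffeomorphism.

The Hessian is $\frac12\partial l/\partial\alpha$ in the spherical case and
$-\frac12\partial l/\partial\alpha$ in the hyperbolic case. It is therefore
non-degenerate. Each space of simplices is connected, so it is enough to compute
the signature at one point.

In the spherical case take $G=I$. Then (\ref{eq:gram}) gives
$\delta\alpha_{ij}=\delta l_{km}$. The exchange of opposite edges has three
eigenvalues $1$ and three eigenvalues $-1$.

In the hyperbolic case take a regular simplex with $\cosh l_{ij}=c>1$. Let $\mathbf 1$
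be the column vector with entries $1$, and let $J=\mathbf 1\mathbf 1^T$. Then
$$ H=\mu(I-bJ)~,\qquad \mu=\frac1{c-1}~,\qquad b=\frac{c}{1+3c}<\frac13~. $$
A variation of the lengths is a symmetric matrix $X_{ij}=\delta\cosh l_{ij}$ with
zero diagonal, and $\delta H=HXH$. The space of such $X$ is the sum of three
subspaces.
\begin{itemize}
\item All $X_{ij}$ with $i\neq j$ are equal. Since $\cos\alpha_{ij}=c/(1+2c)$, the
angles decrease when the lengths increase. This subspace has dimension 1.
\item $X_{ij}=a_i+a_j$ for $i\neq j$, with $\sum a_i=0$. Then
$$ \delta H=\mu^2\left((1-2b)(a\mathbf 1^T+\mathbf 1a^T)-2\diag(a)\right)~. $$
Since $a_k+a_m=-(a_i+a_j)$, equation (\ref{eq:gram}) gives
$$ \delta\cos\alpha_{ij}=\frac{\mu(1-3b)}{(1-b)^2}\,X_{ij}~. $$
So $\delta\alpha$ is a negative multiple of $\delta l$. This subspace has dimension 3.
\item $X_{ij}=X_{km}$ and $X\mathbf 1=0$. Then $\delta H=\mu^2X$ and
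$\delta\cos\alpha_{ij}=-\mu X_{ij}/(1-b)$. So $\delta\alpha$ is a positive multiple
of $\delta l$. This subspace has dimension 2.
\end{itemize}
Hence $-\partial l/\partial\alpha$ has four positive and two negative eigenvalues.
\end{proof}

\begin{cor}\label{cr:count}
The number of positive eigenvalues of the Hessian of $V$ is $4$ at a hyperbolic or
doubly flipped hyperbolic simplex, $3$ at a spherical simplex, and $2$ at a singly
flipped hyperbolic simplex.
\end{cor}

\subsection{Other energies}

The role of the Schl\"afli formula is to turn the Lagrange multiplier of an edge
into its length. Any injective function of the length would serve equally well,
but this gives nothing new.

\begin{lemma}\label{lm:energy}
Let $F$ be a smooth function on the space of compact hyperbolic simplices. Suppose
that $dF=\sum_e\phi(l_e)\,d\alpha_e$ for a smooth function $\phi:(0,\infty)\to\R$.
Then $F=a\vol+b\sum_e\alpha_e+c$ for some constants $a,b,c$.
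\end{lemma}

\begin{proof}
The matrix $(\partial l_e/\partial\alpha_f)$ is symmetric, and $dF$ is closed. So
$$ \left(\phi'(l_e)-\phi'(l_f)\right)\frac{\partial l_e}{\partial\alpha_f}=0~. $$
At a regular simplex this matrix has equal diagonal entries and eigenvalues of both
signs, so it is not diagonal. For some $e\neq f$ the analytic function
$\partial l_e/\partial\alpha_f$ is therefore non-zero on a dense set. It follows that
$\phi'(l_e)=\phi'(l_f)$ for all simplices. Two edges of a simplex can have arbitrary
lengths, so $\phi'$ is constant.
\end{proof}

\section{Critical points}

\subsection{The number of vertices}

\begin{lemma}\label{lm:vertices}
If $AS(T)\neq\emptyset$, then $v\leq N$. If $v=N$, then every edge has valence $3$.
\end{lemma}

\begin{proof}
Fix an angle structure. The link of a vertex is a triangulated sphere, and the
angles add up to $2\pi$ at each of its vertices. By Euler's formula, the areas of
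its spherical triangles add up to $4\pi$. Each area is less than $2\pi$, and the
number of triangles is even, so there are at least four of them. The total number
of triangles in all the links is $4N$. Hence $v\leq N$.

If $v=N$, each link has four triangles, and therefore four vertices. Their valences
add up to $12$. Each valence is at least $3$, because all angles are less than
$\pi$. So they are all equal to $3$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:saddle}}

Let $\theta$ be a geometric critical point. The polytope $AS(T)$ is open in an
affine subspace of $\R^{6N}$ of codimension at most $N+v$. The Hessian of $V$ on
$AS(T)$ is the restriction to this subspace of the direct sum of the Hessians of
the simplices. If that direct sum has $p$ positive eigenvalues, the restriction has
at least $p-N-v$.

Suppose that some simplex is not singly flipped. Then $p\geq 2N+1$ by Corollary
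\ref{cr:count}, and $N+v\leq 2N$ by Lemma \ref{lm:vertices}. So the Hessian has a
positive eigenvalue.

Suppose now that all simplices are singly flipped, so that $p=2N$. We need $v<N$.
Since $\theta$ is critical, the generalized length of an edge is the same in all
its wedges. Choose an edge $e$ with real length. In each simplex around $e$, one of
the two faces containing $e$ has three real edge lengths, and the other does not.
These two kinds of faces alternate around $e$, so the valence of $e$ is even. By
Lemma \ref{lm:vertices}, $v<N$.

In both cases $\theta$ is not a local maximum.

Finally, let $\theta$ define a hyperbolic metric. Then $p=4N$, which leaves at least
$3N-v\geq 2N$ positive eigenvalues. In the same way there are at least
$2N-(N+v)=N-v$ negative eigenvalues. If $v=N$, all edges would have valence $3$.
Regular spherical simplices with angles $2\pi/3$ would then give a spherical metric
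on $M$, which is impossible. So $N-v\geq 1$. \qed

\begin{cor}\label{cr:energy}
Let $F$ be as in Lemma \ref{lm:energy}, and sum it over the simplices of $T$. Near
an angle structure which defines a hyperbolic metric, this sum is either constant
or has neither a local maximum nor a local minimum at that structure.
\end{cor}

\begin{proof}
The sum of all the angles is constant on $AS(T)$. So the energy is $aV$ plus a
constant, and Theorem \ref{tm:saddle} applies.
\end{proof}

In particular, every local maximum of $V$ on $AS(T)$ consists of simplices of
Euclidean type. The hyperbolic and spherical cases in the theorem of Luo never
occur at the maximum itself.

\section{Moving the vertex to de Sitter space}

This section contains the proof of Theorem \ref{tm:vertex}.

\subsection{A one-vertex triangulation}

Write $M=H^3/\Gamma$, with $H^3$ the hyperboloid in $\R^{3,1}$, and fix $x\in H^3$.
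Let $y$ be a vertex of the Dirichlet tiling of $\Gamma x$, at distance $R$ from the
nearest points of the orbit. The linear form
$$ \ell_y=-\frac{\langle y,\cdot\rangle}{\cosh R} $$
is at least $1$ on $\Gamma x$, with equality exactly at those nearest points. Their
convex hull is a 3-dimensional polyhedron in the space-like hyperplane
$\{\ell_y=1\}$. The radial projections of these polyhedra form the Delaunay tiling
of $H^3$ \cite{np,cdm}. The group $\Gamma$ acts linearly, and it permutes the cells
freely with finitely many orbits.

We use the following result.

\begin{thm}[{Ge \cite[Theorem 1.2]{ge}}]
Consider finitely many convex 3-dimensional polyhedra whose 2-faces are paired by
affine homeomorphisms. They can be cut into simplices, without new vertices, so
that the subdivisions agree under all the pairings.
\end{thm}

It gives a $\Gamma$-invariant subdivision of the Delaunay tiling, and therefore a
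one-vertex geodesic triangulation $T$ of $M$. For a simplex $s$ of the lifted
triangulation, we write $\ell_s$ for the linear form of the Delaunay cell which
contains it.

\subsection{The deformation}

Let $l_e$ be the edge lengths of $T$, and set $t_0=-\min_e\sinh^2(l_e/2)$. For
$t_0<t\leq 1$ and for each simplex $s$, consider on $\R^4$ the bilinear form
$$ Q_t(a,b)=\langle a,b\rangle+(1-t)\,\ell_s(a)\ell_s(b)~. $$
On the vertices $v_1,\dots,v_4$ of $s$ it takes the values
\begin{equation}\label{eq:qt}
Q_t(v_i,v_i)=-t~,\qquad Q_t(v_i,v_j)=-t-2\sinh^2(l_{ij}/2)~.
\end{equation}
The form $Q_t$ is positive definite on $\ker\ell_s$. At the midpoint of an edge it
equals $-t-\sinh^2(l_{ij}/2)$, which is negative. So $Q_t$ is Lorentzian, and it
makes $s$ a simplex of the extended hyperbolic space, all of whose edges meet $H^3$.

By (\ref{eq:qt}), this simplex is compact for $t>0$, ideal for $t=0$ and hyperideal
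for $t<0$. For $t>0$ its edge lengths satisfy
\begin{equation}\label{eq:scale}
\sinh\frac{l_{ij}(t)}2=\frac1{\sqrt t}\,\sinh\frac{l_{ij}}2~.
\end{equation}
The restriction of $Q_t$ to the span of a face depends only on the lengths of the
edges of that face. So the simplices can be glued isometrically, and this defines
$g_t$. Its dihedral angles are analytic in $t$, and $g_1$ is the metric of $M$.

\subsection{The cone angles}

\begin{lemma}\label{lm:cone}
For $t_0<t<1$, the cone angle of $g_t$ at an edge $e$ is less than $2\pi$ if $e$ is
an edge of the Delaunay tiling. It is equal to $2\pi$ otherwise.
\end{lemma}

\begin{proof}
Lift $e$ to an edge with ends $v_1,v_2$. Let $E$ be their span, and let $W=E^\perp$
be its orthogonal complement for the Minkowski product. The simplices around $e$
project to sectors which tile the Euclidean plane $W$.

The forms $\ell_s$ of these simplices all agree on $E$. Moreover
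$\ell_s\leq\ell_{s'}$ on the cone over $s$, since $\ell_s=1\leq\ell_{s'}$ at its
vertices. So the concave function
$$ h=\min_{s\supset e}\ell_s|_W $$
is equal to $\ell_s$ on the sector of $s$.

The dihedral angle of $s$ in $g_t$ is the angle of its sector for the quadratic form
induced by $Q_t$ on $\R^4/E\cong W$. We compute this form. Set $m=(v_1+v_2)/2$,
$C=\cosh^2(l_e/2)$ and $\tau=1-t$, so that $0<\tau<C$. The vector $v_1-v_2$ is
$Q_t$-orthogonal to $m$ and to $W$. For $w\in W$ and $a\in\R$,
$$ Q_t(w+am,w+am)=|w|^2-Ca^2+\tau(\ell_s(w)+a)^2~. $$
The induced form is the critical value of this expression in $a$, namely
$$ |w|^2+\sigma\,\ell_s(w)^2~,\qquad \sigma=\frac{\tau C}{C-\tau}>0~. $$

The cone normal to $e$ is therefore isometric to the graph of $\sqrt\sigma\,h$ in the
Euclidean space $W\times\R$. This graph bounds a convex cone. Its total angle is the
perimeter of a convex spherical polygon, so it is at most $2\pi$. Equality holds
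exactly when the polygon is a hemisphere or a lune, that is, when $h$ has at most
two linear pieces.

Distinct Delaunay cells containing $e$ have distinct forms, which agree on $E$ and
so differ on $W$. Hence equality holds exactly when $e$ lies in at most two cells.
This means that $e$ is not an edge of the tiling.
\end{proof}

\subsection{The maximum of the volume}

Let $t\leq 0$, and let $\Theta_e$ be the cone angles of $g_t$. Consider all the
assignments of positive angles to the wedges with sum $\Theta_e$ around each edge
$e$. At each corner we require the sum to be equal to $\pi$ if $t=0$, and less than
$\pi$ if $t<0$. These assignments form a convex polytope $A$.

Each point of $A$ determines ideal or hyperideal simplices \cite{bb}. The sum of
their volumes, truncated in the hyperideal case, is strictly concave on $A$; see
\cite{rivin,fg} for $t=0$ and \cite{schlenker,ly} for $t<0$. Its differential is
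$-\frac12\sum_wd_w\,d\alpha_w$, where $d_w$ is the length of the truncated edge of
the wedge $w$. In the ideal case any horospheres may be used for the truncation.

At $g_t$, equation (\ref{eq:qt}) gives
$$ e^{d_w}=\sinh^2(l_e/2)\quad(t=0)~,\qquad
\cosh d_w=\frac{2\sinh^2(l_e/2)}{|t|}-1\quad(t<0)~, $$
where for $t=0$ the horospheres are those defined by the light-like vectors $v_i$.
So $d_w$ depends only on the edge $e$ of $w$. The differential of the volume
therefore vanishes on $A$ at $g_t$, and $g_t$ is the unique maximum. This proves (3).

To prove (4), consider another choice of horospheres in the simplices of $g_0$ for
which the lengths of the edges match. In each simplex it changes $d_{ij}$ by
$u_i+u_j$, with one number $u_i$ for each corner. The three sides of a face
determine the numbers at its three corners, so these numbers agree across faces.
The link of the vertex is connected, so they are all equal.

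Thus $g_0$ determines the numbers $\sinh(l_e/2)$ up to a common factor. By
(\ref{eq:scale}), a larger factor gives a metric $g_t$ with $0<t<1$. By Lemma
\ref{lm:cone}, such a metric has a cone angle less than $2\pi$. This completes the
proof of Theorem \ref{tm:vertex}. \qed

\section{From closed manifolds to Schottky groups}

This section contains the proof of Theorem \ref{tm:schottky}.

\subsection{Scaling the Dirichlet domain}

We now use the Klein model of $H^n$ in the unit ball $B\subset\R^n$, with the center
$x$ of $D$ at the origin. Then $D$ is a Euclidean convex polytope. Its facets are of
the form $F_g=D\cap gD$, and $g$ maps $F_{g^{-1}}$ to $F_g$.

Let $\sigma_g$ be the hyperbolic reflection in the hyperplane of $F_g$. The isometry
$$ A_g=\sigma_g\circ g $$
fixes the origin, so it lies in $O(n)$. It agrees with $g$ on $F_{g^{-1}}$. Thus the
facets of $D$ are paired by linear isometries of $B$, which commute with homotheties.

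\begin{defi}
For $\lambda\geq 1$, let $P_\lambda=B\cap\lambda D$. Let $X_\lambda$ be obtained from
$P_\lambda$ by gluing $B\cap\lambda F_{g^{-1}}$ to $B\cap\lambda F_g$ by $A_g$.
\end{defi}

The gluings are hyperbolic isometries, so $X_\lambda$ is hyperbolic away from the
codimension 2 faces. The map $p\mapsto p/\lambda$ is a homeomorphism from $X_\lambda$
to the open ball in $M$ with center $x$ and radius $r$, where $\tanh r=1/\lambda$. In
particular $X_\lambda$ is homeomorphic to $M$ for $\lambda$ close to $1$.

The distance to the origin is preserved by the gluings. It defines a proper
1-Lipschitz function on $X_\lambda$, so $X_\lambda$ is complete.

\subsection{The cone angles}

Let $e$ be a codimension 2 face of the Dirichlet tiling, and let $L$ be the totally
geodesic subspace which it spans. Let $x_1,\dots,x_m$ be the centers of the tiles
around $e$, in cyclic order, with $m\geq 3$.

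The $x_j$ are equidistant from each point of $L$. So they have the same orthogonal
projection $o$ on $L$, and they lie on a circle of some radius $R$ about $o$, in the
plane normal to $L$. Let $2\beta_j$ be the angle at $o$ from $x_j$ to $x_{j+1}$. Then
$$ 0<\beta_j<\pi~,\qquad \beta_1+\cdots+\beta_m=\pi~. $$
The face $e$ is acute if and only if $o\in e$ and all the $\beta_j$ are less than
$\pi/2$.

\begin{lemma}\label{lm:formula}
Suppose that $e$ is present in $X_\lambda$. Define $R'$ by $\tanh R'=\lambda\tanh R$,
and set $k=\cosh R'/\cosh R$. The cone angle of $X_\lambda$ along $e$ is
$$ \theta_e=2\sum_{j=1}^m f_k(\beta_j)~, $$
where $f_k(\beta)\in(0,\pi)$ is defined by $\cot f_k(\beta)=k\cot\beta$.
\end{lemma}

\begin{proof}
Place $x_j$ at the origin. In the normal plane, the wedge of its tile is bounded by
two rays from $o$. They make angles $\beta_{j-1}$ and $\beta_j$ with the segment
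$[o,x_j]$, one on each side.

The homothety of ratio $\lambda$ preserves this plane. It sends $o$ to a point at
distance $R'$ from the origin, where $\lambda L$ meets the plane orthogonally. In
polar coordinates the Klein metric is
$$ \frac{d\rho^2}{(1-\rho^2)^2}+\frac{\rho^2\,d\varphi^2}{1-\rho^2}~. $$
So at $o$ the homothety multiplies radial lengths by $\lambda k^2$ and tangential
lengths by $\lambda k$. An angle $\beta$ with the radial direction becomes
$f_k(\beta)$. The result follows by summing over the tiles.
\end{proof}

\begin{lemma}\label{lm:angles}
For $\lambda>1$ we have $\theta_e<2\pi$. If $e$ is acute, it is present exactly for
$\lambda<\coth R$, and on this interval $\theta_e$ decreases strictly from $2\pi$ to $0$.
\end{lemma}

\begin{proof}
The number $k$ increases from $1$ to $\infty$ as $\lambda$ increases from $1$ to
$\coth R$. For $\beta<\pi/2$, the angle $f_k(\beta)$ decreases strictly to $0$, while
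$f_k(\pi/2)=\pi/2$. This proves both claims when all the $\beta_j$ are at most $\pi/2$.

Otherwise we may assume that $\beta_1>\pi/2$. Then
$\beta'=\beta_2+\cdots+\beta_m<\pi/2$, and $f_k(\beta_1)=\pi-f_k(\beta')$. On
$[0,\pi/2)$ we have $f_k(\beta)=\arctan(k^{-1}\tan\beta)$, with derivative
$$ f_k'(\beta)=\frac{k}{k^2\cos^2\beta+\sin^2\beta}~. $$
For $k>1$ this derivative is strictly increasing, and $f_k(0)=0$. So $f_k$ is
strictly superadditive. Since $m\geq 3$,
$$ f_k(\beta_2)+\cdots+f_k(\beta_m)<f_k(\beta')~, $$
and therefore $\theta_e<2\pi$.
\end{proof}

\subsection{Keeping the handles}

For large $\lambda$ the space $X_\lambda$ is $H^n$, because all the facets have left
the ball. We now stop some of them just before they leave.

Call a facet $F$ {\it central} if its interior contains the point of its hyperplane
$\Pi_F$ nearest to the origin. Since $A_g\in O(n)$, central facets are paired with
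central facets.

\begin{lemma}\label{lm:generate}
The elements $g$ for which $F_g$ is a central facet generate $\Gamma$.
\end{lemma}

\begin{proof}
Let $g\neq 1$ be any other element, and let $m$ be the midpoint of $[x,gx]$. Then $x$
and $gx$ are not the only orbit points within distance $d(m,x)$ of $m$. So there is
$h\notin\{1,g\}$ with $d(m,hx)\leq d(m,x)$. Both $d(x,hx)$ and $d(hx,gx)$ are then
smaller than $d(x,gx)$. We conclude by induction on the displacement of $x$.
\end{proof}

For each central facet $F$, choose $\lambda_F>1$ so that $\overline B\cap\lambda_F\Pi_F$
is a disk of positive radius contained in the interior of $\lambda_FF$. This holds
when $\lambda_F$ is slightly less than the value at which $\lambda\Pi_F$ is tangent
to $\partial B$. We use the same number for two paired facets. Let $C_F$ be the
closed cap of $\overline B$ cut off by this disk, on the side away from the origin.

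\begin{lemma}\label{lm:caps}
If $\lambda\geq\lambda_F$ and $F'\neq F$ is a facet, then $\lambda F'$ does not meet
$C_F$. The caps $C_F$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $K(\lambda)$ be the closed cap of $\overline B$ cut off by $\lambda\Pi_{F'}$. It
is convex, possibly empty, and it shrinks as $\lambda$ increases. The disk
$\overline B\cap\lambda_F\Pi_F$ lies in the interior of a facet of $\lambda_FD$, so it
is disjoint from $K(\lambda_F)$. There are therefore two cases.

In the first case $K(\lambda_F)$ is disjoint from $C_F$. Then so is $K(\lambda)$ for
all $\lambda\geq\lambda_F$, and $K(\lambda)$ contains $\overline B\cap\lambda F'$.

In the second case $K(\lambda_F)$ lies strictly beyond $\lambda_F\Pi_F$. Then
$\lambda_FF'$ does not meet $\overline B$, and neither does $\lambda F'$ for any
$\lambda\geq\lambda_F$. This proves the first claim.

Now let $F'$ be central, with $\lambda_{F'}\geq\lambda_F$. The facet $\lambda_{F'}F'$
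meets $B$, so we are in the first case. Hence $C_{F'}=K(\lambda_{F'})$ is disjoint
from $C_F$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:schottky}}

Let $P'_\lambda$ be the convex polyhedron obtained from $P_\lambda$ by cutting off the
caps $C_F$ with $\lambda_F\leq\lambda$. By Lemma \ref{lm:caps}, this replaces each
such facet $\lambda F$ by the entire hyperplane $B\cap\lambda_F\Pi_F$, and it does not
touch any other facet. We pair the new facets by the same maps $A_g$, and call the
result $Y_\lambda$.

The polyhedron $P'_\lambda$ and its pairings depend continuously on $\lambda$. The
space $Y_\lambda$ is complete for the same reason as $X_\lambda$. It has the same
singular locus and the same cone angles, and it is equal to $X_\lambda$ for $\lambda$
close to $1$. So (1) holds, and (3) and (4) follow from Lemma \ref{lm:angles}.

Choose $\lambda_1$, larger than all the $\lambda_F$, so that $\overline B$ lies in the
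interior of $\lambda_1D$. Then $P'_{\lambda_1}$ is the complement of finitely many
caps with disjoint closures. For a central facet $F=F_g$, let $\sigma_{g,\lambda}$ be
the reflection in the hyperplane $\min(\lambda,\lambda_F)\,\Pi_F$, and set
$$ g_\lambda=\sigma_{g,\lambda}\circ A_g~. $$
Then $g_1=g$, and $g_{\lambda_1}$ maps the outside of $C_{F_{g^{-1}}}$ onto the inside
of $C_{F_g}$. So the $g_{\lambda_1}$ generate a classical Schottky group, with quotient
$Y_{\lambda_1}$. By Lemma \ref{lm:generate}, the elements $g$ generate $\Gamma$. This
proves (2). \qed

\begin{remark}
The construction of $X_\lambda$ also works with a finite set of centers in $M$, each
Voronoi cell being scaled about its own center. Lemmas \ref{lm:formula} and
\ref{lm:angles} are unchanged.
\end{remark}

\section{Further questions}

The results above show that, on a closed manifold, the hyperbolic metric is a saddle
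point of the volume, at the end of a path which starts from a maximum. It would be
useful to make this path monotone. By Lemma \ref{lm:formula}, all cone angles decrease
when each 2-face of the Delaunay tiling contains its circumcenter.

\begin{q}
Does every closed hyperbolic 3-manifold contain a finite set of points with this property?
\end{q}

A second question is whether the deformation can be found without knowing the metric.
The cone angles $\Theta_e$ of $g_0$ satisfy $\Theta_e\leq 2\pi$ and
$\sum_e(2\pi-\Theta_e)=2\pi$, since $T$ has $N+1$ edges and the angles of an ideal
simplex add up to $2\pi$. They therefore define a probability measure on the edges of
$T$, and by Theorem \ref{tm:vertex} this measure determines the metric of $M$.

\begin{q}
Can this measure be obtained by iterating the Casson--Rivin maximization, with changes
of triangulation when a simplex degenerates?
\end{q}

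\begin{thebibliography}{CDM}

\bibitem[BB]{bb} X.~Bao and F.~Bonahon, Hyperideal polyhedra in hyperbolic 3-space,
{\it Bull. Soc. Math. France} 130 (2002), 457--491.

\bibitem[BPS]{bps} A.~Bobenko, U.~Pinkall and B.~Springborn, Discrete conformal maps and
ideal hyperbolic polyhedra, {\it Geom. Topol.} 19 (2015), 2155--2215.

\bibitem[CDM]{cdm} R.~Charney, M.~Davis and G.~Moussong, Nonpositively curved, piecewise
Euclidean structures on hyperbolic manifolds, {\it Michigan Math. J.} 44 (1997), 201--208.

\bibitem[FG]{fg} D.~Futer and F.~Gu\'eritaud, From angled triangulations to hyperbolic
structures, {\it Contemp. Math.} 541 (2011), 159--182.

\bibitem[FPS]{fps} D.~Futer, J.~Purcell and S.~Schleimer, Hyperbolic manifolds without
positive spun triangulations, arXiv:2607.08473.

\bibitem[Ge]{ge} H.~Ge, Geometric ideal triangulations of hyperbolic 3-manifolds,
arXiv:2609.27635.

\bibitem[HK]{hk} C.~Hodgson and S.~Kerckhoff, Universal bounds for hyperbolic Dehn surgery,
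{\it Ann. of Math.} 162 (2005), 367--421.

\bibitem[Iz]{izmestiev} I.~Izmestiev, Variational properties of the discrete
Hilbert--Einstein functional, {\it Actes des rencontres du CIRM} 3 (2013).

\bibitem[Ko]{kojima} S.~Kojima, Deformations of hyperbolic 3-cone-manifolds,
{\it J. Differential Geom.} 49 (1998), 469--516.

\bibitem[Luo]{luo} F.~Luo, Volume and angle structures on 3-manifolds,
{\it Asian J. Math.} 11 (2007), 555--566.

\bibitem[LS]{ls} F.~Luo and J.-M.~Schlenker, Volume maximization and the extended
hyperbolic space, arXiv:0908.2023.

\bibitem[LY]{ly} F.~Luo and T.~Yang, Volume and rigidity of hyperbolic polyhedral
3-manifolds, {\it J. Topol.} 11 (2018), 1--29.

\bibitem[NP]{np} M.~N\"a\"at\"anen and R.~Penner, The convex hull construction for compact
surfaces and the Dirichlet polygon, {\it Bull. London Math. Soc.} 23 (1991), 568--574.

\bibitem[Ri]{rivin} I.~Rivin, Euclidean structures on simplicial surfaces and hyperbolic
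volume, {\it Ann. of Math.} 139 (1994), 553--580.

\bibitem[Sch]{schlenker} J.-M.~Schlenker, Hyperideal polyhedra in hyperbolic manifolds,
arXiv:math/0212355.

\end{thebibliography}

\end{document}
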